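# A Square-Root Law for Chaotic Markets

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:**

Simulations indicate that a gas-like market passes from an exponential to a Pareto distribution of money when its traders are selected by an asymmetric chaotic map. Here this transition is proved for a class of mixing maps, in the limit of many agents, and its exponent is obtained. The controlling quantity is the ratio $r$ between the frequencies with which an agent is selected to win and to lose. A favoured agent holds money of order $\sqrt r$. A tail of exponent $\alpha/2>1/2$ in the distribution of $r$ therefore gives a Pareto tail of exponent $\alpha$, and the money condenses exactly when the mean of $\sqrt r$ is infinite. Symmetric selection leads to the exponential law, and bounded asymmetry never produces a power law. An explicit bimap realizes all these regimes. It is also shown that one market can combine an almost exponential bulk with a Pareto tail of any exponent greater than one.

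## 1. INTRODUCTION:

Income data show two classes. Most individuals follow an exponential law, while the richest few follow a Pareto law [1]. A basic question of Econophysics is which rules of trade can produce both.

The gas-like model of Drăgulescu and Yakovenko [2] accounts for the first class, and there are rigorous results for several of its symmetric versions [3, 4]. The second class is harder to obtain. For identical agents and linear rules, Matthes and Toscani showed that a Pareto tail needs trades that conserve money only on average [5]. With strict conservation, the usual remedy is to give each agent its own saving or spending propensity [6-9]. Another is to favour the richer trader, for which a recent mean-field analysis finds the exponent one and condensation [10].

Pellicer-Lostao and López-Ruiz proposed to keep a single conservative rule and let a chaotic map choose the traders [11, 12]. Their simulations show an exponential law for a symmetric map and power-law profiles for asymmetric ones. Related effects have been simulated on networks with directed trades [13, 14]. To my knowledge, the chaotic model has had no proof of either phase, no formula for the exponent, and no criterion separating a lasting Pareto law from a market on its way to complete inequality.

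The present work supplies these three things for the trading rule of [11]. It rests on two observations.

The first is that a mixing orbit forgets its past long before a given agent trades again. A large market therefore feels only the invariant density of the map.

The second is that the rule treats the gains and losses of the rich differently. An agent with a large fortune $m$ loses a fraction of order one when it pays. Most payments to it are unaffordable and fail, so each selection as winner adds only a quantity of order one to $m^2$. The balance is reached when $m^2$ is of the order of the number of wins per loss.

Several ingredients are borrowed. Power laws arising from a superposition of individual scales appear in [7, 15], and condensation on slow sites is known in disordered zero-range processes [16]. The proofs adapt the martingale method for mean-field limits [17], moment inequalities of Povzner type [18] and Boltzmann's H-theorem.

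Section 2 defines the market, derives its kinetic equation and constructs explicit maps. Section 3 states the money distributions and proves them from the behaviour of single agents. Section 4 gives the conclusions and the limits of the results.

## 2. KINETIC SCENARIO OF THE CHAOTIC MARKET

There are $N$ agents, each starting with one unit of money. A map $T$ of the unit square has an invariant probability density $\rho$, bounded by a constant $B$. The point $X_0$ is drawn from $\rho$, and $X_t=(x_t,y_t)=T^tX_0$. Trade number $t$ has loser $i_t=\lfloor Nx_t\rfloor$ and winner $j_t=\lfloor Ny_t\rfloor$. As in [11], the loser pays the winner

$$\Delta=\mu_t\,(m_{i_t}+m_{j_t})/2,\tag{1}$$

where the $\mu_t$ are uniform in $[0,1]$, independent of each other and of $X_0$. Nothing happens if $\Delta>m_{i_t}$ or $i_t=j_t$.

Agents are labelled by their position $x\in[0,1]$. Their losing frequency, winning frequency and *advantage* are

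$$a(x)=\int\rho(x,y)\,dy,\qquad b(x)=\int\rho(y,x)\,dy,\qquad r(x)=\frac{b(x)}{a(x)}.\tag{2}$$

Agents who never trade are left out, so $a+b>0$ almost everywhere. Agents with $a=0$ are sinks, and have $r=\infty$. Statements about $x$ hold almost everywhere. The letters $c,C$ denote positive constants, and $\|\cdot\|$ is the total variation norm.

The map is required to have three properties.

**(H1) Mixing.** Let $\rho_{ij}=\Pr(i_0=i,\,j_0=j)$. For some $\theta<1$, all $N,\ell\ge1$ and all $t\ge0$,

$$E\sum_{i,j}\Big|\Pr\big(i_{t+\ell}=i,\ j_{t+\ell}=j\ \big|\ (i_s,j_s)_{s\le t}\big)-\rho_{ij}\Big|\le CN^C\theta^\ell .$$

**(H2) No repeated coordinates.** For each $k\ge1$, almost surely no coordinate of $X_k$ equals a coordinate of $X_0$.

**(H3) Regular network.** There are $\eta,\kappa>0$ and $n\ge1$ such that, with $V=\{x:a(x)<\eta\}$,

$$\rho(x,y)\le\kappa\,a(x)b(y)\quad\text{for }y\in V,\qquad \rho^{(n)}(x,y)\ge a(x)b(y)/\kappa\quad\text{for all }x,y.$$

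Here $\rho^{(1)}=\rho$ and $\rho^{(k+1)}(x,y)=\int\rho^{(k)}(x,w)\rho(w,y)\,dw$. The first inequality says that agents who rarely lose have no dominant supplier. The second says that money can cross the market in $n$ trades. Agents may thus trade with restricted groups of partners.

Consider a loser with money $z$ and a winner with money $m$. Put $s=z+m$ and $\bar\Delta=\min(z,s/2)$. The mean changes of a function $\varphi$ of their money are

$$\mathcal L\varphi=\frac2s\int_0^{\bar\Delta}[\varphi(z-\Delta)-\varphi(z)]\,d\Delta,\qquad \mathcal W\varphi=\frac2s\int_0^{\bar\Delta}[\varphi(m+\Delta)-\varphi(m)]\,d\Delta,\tag{3}$$

both being zero if $s=0$. Let $\tau=t/N$. The kinetic equation for the law $f^x_\tau$ of the money of agent $x$ is

$$\frac{d}{d\tau}\int\varphi\,df^x_\tau=\int\rho(x,y)\langle\mathcal L\varphi\rangle_{xy}\,dy+\int\rho(y,x)\langle\mathcal W\varphi\rangle_{yx}\,dy,\qquad f^x_0=\delta_1.\tag{4}$$

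The bracket $\langle\cdot\rangle_{xy}$ averages over independent $z\sim f^x_\tau$ and $m\sim f^y_\tau$.

The right side of (4) is a bounded quadratic operator in total variation, with jump rates at most $2B$. Picard iteration gives a global solution, Gronwall's lemma gives uniqueness, and $\|\partial_\tau f^x_\tau\|\le4B$. Nobody leaves a trade with more than $z+m$. Gronwall's lemma for truncated powers then shows that all moments are bounded, uniformly in $x$, on bounded time intervals. The mean money remains equal to one.

**Theorem 1.** *Assume (H1) and (H2). Let $f^N_\tau$ be the joint law of a uniform $x\in[0,1]$ and the money of agent $\lfloor Nx\rfloor$ after $\lfloor N\tau\rfloor$ trades. As $N\to\infty$, this random measure converges weakly to $dx\,f^x_\tau(dm)$, in probability and uniformly on bounded intervals of $\tau$.*

*Proof.* Take $\ell=\lceil(\ln N)^2\rceil$. Let $\epsilon_k$ be the probability that trades $0$ and $k$ share an agent. In that event, a coordinate of $X_0$ and one of $X_k$ fall in equal or adjacent cells of any grid with $N'\le N$ cells. Applying (H1) with $N'=\min(N,k^2)$ gives

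$$\epsilon_k\le12B\,(N^{-1}+k^{-2})+Ck^{C}\theta^k .$$

By (H2), $\epsilon_k\to0$ for each fixed $k$. Hence $\sum_{k\le\ell}\epsilon_k\to0$. Also $\Pr(i_t=j_t)\le B/N$.

Fix a bounded Lipschitz function $\varphi(x,m)$. Write its change at trade $t$, integrated against $f^N$, as $Y_t/N$. For $t\ge\ell$, define $\tilde Y_t$ by the same formula, but with the money that the two agents held just after trade $t-\ell$. Both variables are bounded, and the previous paragraph gives $E|Y_t-\tilde Y_t|\to0$ uniformly in $t$.

Let $\mathcal G_t$ be generated by $(i_s,j_s,\mu_s)_{s\le t}$. By (H1),

$$E[\tilde Y_t\mid\mathcal G_{t-\ell}]=\mathcal A\big(f^N_{(t-\ell+1)/N}\big)+o(1)$$

in mean, uniformly in $t$. Here $\mathcal A(f)$ is the right side of (4) for $\varphi(x,\cdot)$, integrated over $x$. The variables $\tilde Y_t-E[\tilde Y_t\mid\mathcal G_{t-\ell}]$ are orthogonal at lags of at least $\ell$. Their sum up to $N\tau$, divided by $N$, therefore has variance $O(\ell/N)$. Each trade changes $f^N$ by at most $4/N$ in norm, so

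$$\int\varphi\,df^N_\tau-\int\varphi\,df^N_0-\int_0^\tau\mathcal A(f^N_\sigma)\,d\sigma\to0\quad\text{in probability}.$$

Measures with uniform first marginal and mean money at most one form a weakly compact set. The same bound $4/N$ then makes the paths tight, with continuous limits. The functional $\mathcal A$ is continuous on this set, because (3) is continuous in $(z,m)$ and $\rho$ can be approximated in $L^1$ by continuous functions. Every limit thus solves (4), and uniqueness ends the proof. ∎

The hypotheses can be met with arbitrary frequencies.

**Proposition 1.** *Let $a,b$ be bounded probability densities, positive almost everywhere, with distribution functions $h_a,h_b$. In the coordinates $u=h_a(x)$, $v=h_b(y)$, let $T$ be the map $(u,v)\mapsto(3u+v,\,u+3v)$ mod 1. Then $T$ preserves $\rho=a(x)b(y)$ and satisfies (H1)-(H3).*

*Proof.* Property (H3) holds with $\kappa=n=1$. The matrix $A$ of the map is symmetric, with eigenvalues 4 and 2, and preserves the uniform measure on the torus. All entries of $A^k$ are nonzero. Each coordinate at time $k$ is therefore independent of each coordinate at time $0$, which gives (H2).

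For (H1), take independent digits $e_k$, uniform on a set of representatives of $\mathbb Z^2/A\mathbb Z^2$. Put $U_t=\sum_{k\ge1}A^{-k}e_{t+k}$ mod 1. Its partial sums are uniform on the lattices $A^{-k}\mathbb Z^2/\mathbb Z^2$, whose mesh tends to zero. So $U_t$ is uniform, and $U_{t+1}=AU_t$.

The point $U_{t+\ell}$ depends only on digits of index greater than $t+\ell$. For $s\le t$, the remaining digits determine $U_s$ up to an error $C2^{-(t+\ell-s)}$. They determine $(i_s,j_s)$ unless $U_s$ lies within that distance of one of the $2N$ lines bounding the cells. Summing over $s$, the past pairs coincide with a vector independent of $U_{t+\ell}$, except with probability $CN2^{-\ell}$. This gives (H1). ∎

In particular, $h_a=x^{\lambda_a}$ and $h_b=y^{\lambda_b}$, with $\lambda_a,\lambda_b\ge1$, give the coupled bimap

$$x_{t}=\big\{3x_{t-1}^{\lambda_a}+y_{t-1}^{\lambda_b}\big\}^{1/\lambda_a},\qquad y_{t}=\big\{x_{t-1}^{\lambda_a}+3y_{t-1}^{\lambda_b}\big\}^{1/\lambda_b},\tag{5}$$

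where braces denote the fractional part. Like the Logistic bimap of [11], it is symmetric about the diagonal when $\lambda_a=\lambda_b$.

## 3. ANALYTICAL RESULTS OBTAINED IN THE CHAOTIC GAS-LIKE MODEL

Let $F(w,\tau)=\int f^x_\tau((w,\infty))\,dx$ be the fraction of agents with more money than $w$. Let $M_p(x,\tau)=\int m^p\,df^x_\tau$, and let $G(u)$ be the measure of the set $\{r>u\}$. The symbol $\asymp$ means equality up to positive constant factors.

**Theorem 2.** *Assume (H3), and let $f$ solve (4).*

**(a) Exponential phase.** *If $\rho(x,y)=\rho(y,x)$, then $\sup_{w\ge0}|F(w,\tau)-e^{-w}|\to0$ as $\tau\to\infty$. If $r$ is merely bounded, $\sup_\tau F(w,\tau)$ decays faster than every power of $w$.*

**(b) Pareto phase.** *Suppose that $G(u)\asymp u^{-\alpha/2}$ as $u\to\infty$, with $\alpha>1$. Then, for all $w\ge1$ and $\tau\ge0$,*

$$\liminf_{\sigma\to\infty}F(w,\sigma)\ge c\,w^{-\alpha},\qquad F(w,\tau)\le C\,w^{-\alpha}\min\Big(1,\frac{\sqrt{1+\tau}}{w}\Big).\tag{6}$$

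*If $b$ is bounded away from zero, then $F(w,\tau)\asymp w^{-\alpha}$ throughout $1\le w\le c\sqrt\tau$.*

**(c) Condensation threshold.** *Suppose that $\int\sqrt r\,dx<\infty$. Then the share of money owned by agents richer than $w$ tends to zero as $w\to\infty$, uniformly in $\tau$. Moreover, for $x\in V$ with $r(x)\ge1$,*

$$c\sqrt{r(x)}\le\liminf_{\tau\to\infty}M_1(x,\tau)\le\sup_\tau M_1(x,\tau)\le C\sqrt{r(x)}.$$

*Suppose instead that $\int\sqrt r\,dx=\infty$. Then, for every $\varepsilon>0$,*

$$\lim_{\tau\to\infty}\frac1\tau\int_0^\tau d\sigma\int_{a\ge\varepsilon}M_1(x,\sigma)\,dx=0 .$$

**(d) Almost symmetric markets.** *Let densities $\rho_k$ satisfy (H3) with common $B,\eta,\kappa,n$, and converge in $L^1$ to a symmetric density with positive marginals. Suppose that $\sup_k\int r_k^{\gamma/2}dx<\infty$ for some $\gamma\in(1,2]$. Then*

$$\lim_{k\to\infty}\ \limsup_{\tau\to\infty}\ \frac1\tau\int_0^\tau\sup_{w\ge0}|F_k(w,\sigma)-e^{-w}|\,d\sigma=0 .$$

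For the bimap (5), the advantage is $r=(\lambda_b/\lambda_a)\,x^{-(\lambda_a-\lambda_b)}$. Theorem 2 then covers its whole parameter range:

| Parameters | Money distribution |
|---|---|
| $\lambda_a<\lambda_b$ | tail lighter than every power |
| $\lambda_a=\lambda_b$ | exponential |
| $0<\lambda_a-\lambda_b<2$ | Pareto, with $\alpha=2/(\lambda_a-\lambda_b)$ |
| $\lambda_a-\lambda_b\ge2$ | condensation |

In the last row every agent has $a>0$, so condensation does not require true sinks.

The exponent can also be read from the shape of an attractor. Suppose that $\rho\asymp1$ on the region $1-y\le2x^\beta$ of the square, and that $\rho=0$ elsewhere. Then $a\asymp x^\beta$ and $b\asymp1$. For small $\eta$, agents in $V$ are paid only by agents with $2x^\beta\ge1/2$, which gives the first half of (H3). Agents with $2x^\beta\ge1$ pay everybody, which gives the second half with $n=2$. Hence $\alpha=2/\beta$ for $\beta<2$. A parabolic edge gives $\alpha=4$, a corner gives $\alpha=2$, and a cusp with $\beta\ge2$ gives condensation.

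The two classes can also coexist. Fix any $\alpha>1$, and use Proposition 1 with $b=1$ and $a_k\propto\min(1,(kx)^{2/\alpha})$, $k\ge2$. Part (b) applies to each $k$, and part (d) applies with $\gamma<\alpha$. For large $k$, the market has a Pareto tail of exponent $\alpha$, while its distribution is arbitrarily close to the exponential one in time average.

The proof of Theorem 2 proceeds from the micro level to the whole market.

First, consider a single trade. It always holds that $z/2\le\bar\Delta\le z$.

**Lemma 1.** *For $\varphi(m)=m^p$,*

$$\mathcal L\varphi\le-\tfrac14z^p+\tfrac14z^{p-1}m\qquad(p\ge1),\tag{7}$$

$$\mathcal W\varphi\le\tfrac18z^p+C_p\min(zm^{p-1},\,z^2m^{p-2})\qquad(p\ge2).\tag{8}$$

*For $\psi_R(m)=\min(m,R)^2$ with $R\ge1$,*

$$\mathcal L\psi_R\ge-\psi_R(z),\qquad\mathcal W\psi_R\ge\frac{\psi_1(z)}{32}-\frac{\psi_R(m)}{R^2}.\tag{9}$$

*Proof.* Since $z^p-(z-\Delta)^p\ge z^{p-1}\Delta$, one has $-\mathcal L\varphi\ge z^{p-1}\bar\Delta^2/s$. Also $\bar\Delta^2/s\ge z^2/(4s)\ge(z-m)/4$. This is (7).

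At $m=0$, $\mathcal W\varphi=2^{-p}z^p/(p+1)\le z^p/12$. By continuity and homogeneity, $\mathcal W\varphi\le z^p/8$ whenever $m\le cz$, for a small $c$. For $m>cz$, one has $\mathcal W\varphi\le pz^2s^{p-2}\le Cz^2m^{p-2}\le C'zm^{p-1}$. This is (8).

The first part of (9) is immediate. The second is trivial for $m>R/2$, where its right side is negative. For $m\le R/2$, put $\zeta=\min(z,1)$. Every $\Delta\in[\bar\Delta/2,\bar\Delta]$ is at least $\zeta/4$, and so raises $\psi_R$ by at least $\zeta(m+\zeta)/16$. These transfers have probability $\bar\Delta/s\ge\zeta/(2(m+\zeta))$. The product of the two bounds is $\zeta^2/32$. ∎

Secondly, the fortune of each agent is bounded from above. Define

$$S_p=\int aM_p\,dx,\qquad I_p(x)=\int\rho(y,x)M_p(y)\,dy,\qquad O(x)=\int\rho(x,y)M_1(y)\,dy .$$

Then $\int I_p\,dx=S_p$, and (H3) gives $I_p\le\kappa bS_p$ on $V$. Conservation of money gives $S_1,I_1,O\le B$.

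A winner receives at most $z$. With (7), this yields $M_1'\le-aM_1/4+5B/4$, where the prime denotes $d/d\tau$. So $M_1\le C$ outside $V$. Splitting the integral for $O$ between $V$ and its complement, and treating $I_1$ separately on the two sets, one obtains

$$O\le Ca,\qquad I_1\le C(a+b).\tag{10}$$

**Lemma 2.** *Let $p\ge2$ and $\int_{a>0}a\,r^{p/2}dx<\infty$. This condition always holds for $p=2$. Then, for all $\tau$,*

$$S_p\le C,\qquad\int_{V^c}M_p\,dx\le C,\qquad M_p\le C\min(1+r,\,1+\tau)^{p/2}\ \text{ on }V.\tag{11}$$

*Proof.* Inserting (7), (8) and (10) in (4) gives

$$M_p'\le-\tfrac a4M_p+CaM_{p-1}+\tfrac18I_p+C\min(I_1M_{p-1},\,I_2M_{p-2}).$$

Let $a(x)>0$, and fix $K\ge B/\eta$. If $r\le K$, use $I_1\le C(1+K)a$ in the minimum. If $r>K$, then $x\in V$, and one uses $I_2\le\kappa\,ar\,S_p^{2/p}$. Since $M_{p-j}\le M_p^{1-j/p}$, Young's inequality gives

$$M_p'\le-\tfrac a5M_p+\tfrac18I_p+C_Ka+C\,a\,r^{p/2}\,\mathbf 1_{r>K}\,S_p,\tag{12}$$

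where the last constant does not depend on $K$.

Let $M_p^*(x)$ be the supremum of $M_p(x,\cdot)$ over $[0,\tau]$. Define $I_p^*$ and $S_p^*$ by using $M_p^*$ in place of $M_p$. These quantities are finite, and (12) implies

$$aM_p^*\le(1+5C_K)\,a+\tfrac58I_p^*+5C\,a\,r^{p/2}\,\mathbf 1_{r>K}\,S_p^* .$$

Integration over $\{a>0\}$ gives

$$S_p^*\le1+5C_K+\Big(\tfrac58+5C\int_{K<r<\infty}a\,r^{p/2}dx\Big)S_p^* .$$

For large $K$, the bracket is at most $3/4$. Hence $S_p^*$ is bounded independently of $\tau$, and $\int_{V^c}M_p\,dx\le S_p/\eta$.

On $V$ one now has $I_p\le Car$, so (12) gives $M_p\le C(1+r)^{p/2}$. On $V$ one also has $I_p,I_2\le C$. Then (8) gives $M_p'\le C(1+M_p^{1-2/p})$, and therefore $M_p\le C(1+\tau)^{p/2}$. ∎

Thirdly, a matching lower bound is needed. Put $\Psi_R(x,\tau)=\int\psi_R\,df^x_\tau$ and $Q(\tau)=\int a\Psi_1\,dx$. The quantity $Q$ measures how much the losers are able to pay. Since $z\le(1+z)\min(z,1)$, the Cauchy-Schwarz inequality and Lemma 2 give

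$$S_1\le C\sqrt Q.\tag{13}$$

**Lemma 3.** *There is $c_1>0$ such that, for $\tau\ge1$ and any finite $R\ge1$ with $R^2\le r(x)$,*

$$\Psi_R'(x,\tau)\ge b(x)\Big[c_1Q(\tau-1)-\frac{2\Psi_R(x,\tau)}{R^2}\Big].\tag{14}$$

*Proof.* Write $(\mathcal Kq)(x)=\int\rho(y,x)q(y)\,dy$. By (9), for every $x$ and $R\ge1$,

$$\Psi_R'\ge\tfrac1{32}\mathcal K\Psi_1-(a+b/R^2)\,\Psi_R .$$

For $R=1$, this gives $\Psi_1'\ge\mathcal K\Psi_1/32-2B\Psi_1$. Iterating Duhamel's formula over one unit of time gives $\Psi_1(\cdot,\tau)\ge c\,\mathcal K^{n-1}\Psi_1(\cdot,\tau-1)$. The second half of (H3) then yields $\mathcal K\Psi_1(x,\tau)\ge c\,b(x)Q(\tau-1)$. Finally, $R^2\le r$ means $a\le b/R^2$. ∎

*Proof of Theorem 2(c).* Suppose that $\int\sqrt r\,dx<\infty$, so that $a>0$ almost everywhere. By (11), $M_1\le C\sqrt{1+r}$ on $V$. The money owned by agents richer than $w$ is at most

$$\int\min(M_1,M_2/w)\,dx\le\frac Cw+C\int\min\Big(\sqrt{1+r},\frac{1+r}w\Big)dx,$$

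which tends to zero by dominated convergence.

The bound on $M_1$ also gives an $\varepsilon>0$ such that the agents with $a<\varepsilon$ never own more than half of the money. Thus $S_1\ge\varepsilon/2$, and (13) gives $Q\ge c$ at all times. Solving (14), there is $c_2\in(0,1)$ such that $\Psi_R\ge2c_2^2R^2$ as soon as $b(x)(\tau-1)\ge R^2$. Since $\psi_R(m)\le c_2^2R^2+R^2\mathbf 1_{m>c_2R}$, it follows that

$$f^x_\tau\big((c_2R,\infty)\big)\ge c_2^2\qquad\text{if }1\le R^2\le\min\big(r(x),\,b(x)(\tau-1)\big).\tag{15}$$

The choice $R=\sqrt{r(x)}$ gives the lower bound on $M_1$.

Suppose now that $\int\sqrt r\,dx=\infty$. On the set $E_k=\{r\ge1,\ b\ge1/k\}$, take $R=\sqrt{\min(r,k)}$. Let $\bar Q$ be the average of $Q$ over $[0,\tau]$. Integrate (14) over $[1,\tau+1]$, and use $\Psi_R\le RM_1$ and $0\le\Psi_R\le R^2$. The result is

$$c_1R\,\bar Q\le\frac2\tau\int_1^{\tau+1}M_1(x,\sigma)\,d\sigma+\frac{R^3}{b\,\tau}.$$

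Integrating over $E_k$ and using conservation of money,

$$c_1\bar Q\int_{E_k}R\,dx\le2+\frac{k^{5/2}}\tau .$$

The integral on the left diverges as $k\to\infty$. Letting $\tau\to\infty$ and then $k\to\infty$ shows that $\bar Q\to0$. By (13), $\int_{a\ge\varepsilon}M_1dx\le C\sqrt Q/\varepsilon$, and Jensen's inequality ends the proof. ∎

*Proof of Theorem 2(b).* Since $\alpha>1$, the integral of $\sqrt r$ is finite and (15) applies. Taking $R=w/c_2$ gives

$$F(w,\tau)\ge c_2^2\,\big|\{x:\ r\ge R^2,\ b\,(\tau-1)\ge R^2\}\big| .$$

This proves both lower bounds.

For the upper bound, take $p=\alpha+1$. Lemma 2 applies, because $\int a\,r^{p/2}dx\le B\int r^{(\alpha-1)/2}dx<\infty$. With $u=\min(w^2,1+\tau)$, Markov's inequality and (11) give

$$F(w,\tau)\le Cw^{-p}\Big(1+\int\min(1+r,u)^{p/2}dx\Big)\le Cw^{-p}\Big(1+\int_1^u\xi^{(p-\alpha)/2-1}d\xi\Big).$$

The last expression is at most $Cw^{-\alpha-1}\sqrt u$, which is (6). ∎

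Finally, the exponential law follows from an H-theorem that tolerates asymmetry. An accepted trade produces a law with a density. Hence $f^x_\tau=\chi(x,\tau)\,\delta_1+g^x_\tau(m)\,dm$, where $\chi$ is the probability of not yet having completed a trade.

A loser with one unit of money completes its trade with probability at least $1/(1+m)$. Jensen's inequality and (10) then give

$$\chi(x,\tau)\le e^{-c\,a(x)\tau}.\tag{16}$$

Put $\omega(\tau)=\int(a+b)\chi\,dx$. Let $\Pi$ be the operation that redistributes a measure on pairs $(z,m)$ uniformly along each segment $z+m=s$. Define

$$\Lambda(\tau)=\iint\rho(x,y)\,\big\|f^x_\tau\otimes f^y_\tau-\Pi(f^x_\tau\otimes f^y_\tau)\big\|\,dx\,dy .$$

**Lemma 4.** *Let $\varepsilon_\rho=\iint|\rho(x,y)-\rho(y,x)|\,dx\,dy$. There is a function $D(\tau)\ge0$ such that*

$$\Lambda\le8\sqrt D+2\omega,\qquad\int_0^\tau D\,d\sigma\le2+\varepsilon_\rho\tau+C\int_0^\tau\omega\,d\sigma.\tag{17}$$

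*Proof.* Write $\Phi=g^x(z)g^y(m)$ and $\tilde\Phi=g^x(z-\Delta)g^y(m+\Delta)$. Let $d\varpi=(2/s)\mathbf 1_{0<\Delta<\bar\Delta}\,d\Delta\,dz\,dm$, and set

$$D=\iint\rho\int\big(\sqrt{\tilde\Phi}-\sqrt\Phi\big)^2d\varpi\,dx\,dy,\qquad H=\iint g^x\ln g^x\,dm\,dx .$$

Then $H(0)=0$. Also $H\ge-2$, because $-g\ln g\le gm+e^{-m-1}$. The derivative of $H$ has three contributions.

Trades in which both agents belong to the density part contribute $\iint\rho\int\Phi\ln(\tilde\Phi/\Phi)\,d\varpi$. Here

$$\Phi\ln(\tilde\Phi/\Phi)\le\tilde\Phi-\Phi-\big(\sqrt{\tilde\Phi}-\sqrt\Phi\big)^2 .$$

Let $P(x,y)=\int\Phi\,d\varpi\in[0,1]$. The change of variables to the amounts held after the trade gives $\int\tilde\Phi\,d\varpi=P(y,x)$. So this contribution is at most $-D+\varepsilon_\rho$.

Trades involving an atom have $s\ge1$. They create a density $J^x(m)$ with

$$J^x(m)\le2\int[\rho(x,y)+\rho(y,x)]\,[\chi(x)+\chi(y)]\,dy .$$

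Since $1+\ln g\le g$, they contribute at most $4\omega$.

Trades with an atom also remove mass from $g^x$, at a rate of at most $\int[\rho(x,y)+\rho(y,x)]\chi(y)\,dy$. Since $-g(1+\ln g)\le gm+e^{-m}$, they contribute at most $\int\chi\,(O+I_1+a+b)\,dy$. By (10), this is at most $C\omega$.

Thus $H'\le-D+\varepsilon_\rho+C\omega$, which gives the second part of (17).

To justify the differentiation, note that truncations $\varphi$ of $m^{-1/2}$ satisfy $\mathcal L\varphi\le4\varphi(z)$ and $\mathcal W\varphi\le0$. Hence $M_{-1/2}\le e^{4B\tau}$. A trade produces a density of at most $2/s\le(zm)^{-1/2}$, so $g$ is bounded on bounded time intervals. The calculation is therefore legitimate with $g+\xi e^{-m}$ in place of $g$ in $H$ and $D$, for small $\xi>0$. It then has an extra error of order $\xi\ln(1/\xi)$, and Fatou's lemma gives the stated inequality as $\xi\to0$.

For the first part of (17), regard $\Phi$ as a function of $z\in[0,s]$ on one segment. Compare any two points through their midpoint, which lies within $s/2$ of both. This gives

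$$\int_0^s|\Phi-\Pi\Phi|\,dz\le\frac1s\iint|\Phi(z)-\Phi(z')|\,dz\,dz'\le\frac8s\iint_{0<z-z'<s/2}|\Phi(z)-\Phi(z')|\,dz\,dz' .$$

Hence $\|\Phi-\Pi\Phi\|\le4\int|\tilde\Phi-\Phi|\,d\varpi$. By the Cauchy-Schwarz inequality, the $\rho$-average of the right side is at most $8\sqrt D$. The atoms add at most $2\omega$. ∎

*Proof of Theorem 2(a) and (d).* If $r$ is bounded, Lemma 2 applies for every $p$. This proves the second assertion of (a).

Now take densities $\rho_k$ as in (d). A fixed symmetric density is a special case. The constant $K$ of Lemma 2, for $p=2$, can be chosen independently of $k$, because $\int_{r_k>K}b_k\,dx\le BK^{-\gamma/2}\int r_k^{\gamma/2}dx$. Therefore $\int M_\gamma\,dx$ is bounded uniformly in $k$ and $\tau$.

The key claim is that, for any times $\tau_k$ with $\Lambda_k(\tau_k)\to0$, the laws $\nu_k=\int f^x\,dx$ at these times converge to the exponential law of mean one.

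Let $\mathcal R(\nu,\nu')$ be the law of $U(z+m)$, for independent $z\sim\nu$, $m\sim\nu'$ and $U$ uniform in $[0,1]$. Both marginals of $\Pi(f^x\otimes f^y)$ equal $\mathcal R(f^x,f^y)$. Consequently,

$$\iint\rho_k\|f^x-\mathcal R(f^x,f^y)\|\le\Lambda_k,\qquad\iint\rho_k\|f^x-f^y\|\le2\Lambda_k .\tag{18}$$

The triangle inequality along chains of $n$ trades, together with (H3), gives

$$\iint a_k(x)b_k(y)\|f^x-f^y\|\le2\kappa nB^{n-1}\Lambda_k .$$

The marginals converge in $L^1$ to positive functions, so $\iint\|f^x-f^y\|\to0$. Hence $\int\|f^x-\nu_k\|\,dx\to0$, and (18) gives $\|\nu_k-\mathcal R(\nu_k,\nu_k)\|\to0$.

By the moment bound, $(\nu_k)$ is tight and every limit $\nu$ has mean one. Each limit satisfies $\nu=\mathcal R(\nu,\nu)$, which is the fixed-point equation studied in [3]. Its Laplace transform obeys $\frac{d}{d\xi}(\xi\hat\nu)=\hat\nu^2$, whose solution with mean one is $\hat\nu=1/(1+\xi)$. This proves the claim. Since the limit law is continuous, the distribution functions converge uniformly.

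It follows that, for every $\varepsilon>0$, there are $\Lambda_0>0$ and $k_0$ such that

$$k\ge k_0,\quad\Lambda_k(\tau)<\Lambda_0\quad\Longrightarrow\quad\sup_w|F_k(w,\tau)-e^{-w}|<\varepsilon .\tag{19}$$

In case (d), $a_k>0$ almost everywhere, so (16) gives $\omega\to0$ as $\tau\to\infty$. By (17), the long-run fraction of time with $\Lambda_k\ge\Lambda_0$ is at most $8\sqrt{\varepsilon_{\rho_k}}/\Lambda_0$. This tends to zero with $k$, and (19) proves (d).

In the symmetric case, $a=b$ and $\varepsilon_\rho=0$. Then (16) gives $\int_0^\infty\omega\,d\tau<\infty$, and (17) gives $\int_0^\infty D\,d\tau<\infty$. The set of times with $\Lambda\ge\Lambda_0$ thus has finite measure. The function $\sup_w|F(w,\tau)-e^{-w}|$ is Lipschitz in $\tau$, so (19) forces it to tend to zero. ∎

## 4. CONCLUSIONS

The transition observed numerically in [11] has been turned into a theorem, for the same trading rule and a class of chaotic selections. The phases are decided by the two marginals of the invariant density, through the advantage $r=b/a$. Favoured agents hold money of order $\sqrt r$, and this fixes both the Pareto exponent and the condensation threshold.

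The results also refine the picture drawn from the simulations. Asymmetry alone does not create a power law, since the advantage must be unbounded. Sinks do not sustain one either: a positive fraction of sinks makes $\int\sqrt r\,dx$ infinite, and in time average they absorb all the money. The lasting Pareto phase lies between these cases. It contains every exponent $\alpha>1$ and is compatible with an almost exponential bulk.

When winning frequencies are bounded away from zero, the Pareto range extends to fortunes of order $\sqrt\tau$. This suggests an explanation of the avalanche effect reported in [11]. A run of $2N^2$ trades corresponds to $\tau=2N$, so larger markets were observed at later kinetic times.

That explanation is not proved here, because the limit $N\to\infty$ is taken before $\tau\to\infty$. The Pareto law is obtained with its exact exponent but up to constant factors, and condensation and part (d) are obtained in time average. The hypotheses have been verified for the maps of Proposition 1. They have not been verified for the Logistic bimap used in [11].
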